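\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rout}{R_{\mathrm{out}}}
\newcommand{\Mext}{M_{\mathrm{ext}}}
\newcommand{\Mint}{M_{\mathrm{int}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stationary Hadamard states and extremal black holes}
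\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kay--Wald theorems on stationary Hadamard states require a bifurcate Killing horizon and say nothing about extremal black holes. Numerical studies of the stress-energy tensor have suggested that, in four dimensions, the zero temperature state is regular on an extremal horizon.

We prove that a Klein--Gordon field of any mass has neither a Hartle--Hawking state nor an Unruh state on any extremal Kerr--Newman black hole, if these are required to be stationary and Hadamard across the horizon. If the black hole rotates, or the field is massive, no stationary state at all is Hadamard across the future horizon. For the massless field on extremal Reissner--Nordstr\"om spacetime, any such state must contain a nonthermal bath of incoming radiation, whose spectrum we determine to all orders at low frequency. Only an arbitrarily thin layer of the interior is used, with no boundary condition. The proof combines the one-sided cone condition for Hilbert space valued distributions with the monodromy of the radial equation.
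\end{abstract}

\section{Introduction}

The temperature of a black hole can be recovered from a regularity requirement on quantum fields. Kay and Wald~\cite{KW} (see also Appendix~B of~\cite{KL}) showed that a state of the scalar field that is Hadamard across a bifurcate Killing horizon, and invariant under its flow, is essentially unique and, given a wedge reflection, thermal at the Hawking temperature. Such \emph{Hartle--Hawking states} have been constructed for static and stationary exteriors~\cite{Sanders,Gerard}, while rotation can obstruct them~\cite{KW,PSV}. If regularity is demanded only across the future horizon, one can ask instead that no radiation comes in from infinity. The resulting \emph{Unruh states} are known to exist and be Hadamard for various fields on Schwarzschild~\cite{DMP}, Kerr--de~Sitter~\cite{Klein} and subextremal Kerr spacetimes~\cite{GHW,HK1,HK2}.

All these constructions need a nonzero surface gravity. An extremal black hole has no bifurcation surface, and the regularity of its putative zero temperature state has been discussed for over thirty years. In two dimensions, Trivedi~\cite{Trivedi} found that the static stress-energy tensor diverges on the horizon in a freely falling frame, although transient terms remove the divergence in models of collapse~\cite{BFFP}. In four dimensions, Anderson, Hiscock and Loranz~\cite{AHL} found numerically that the stress-energy tensor of the massless field is regular on the extremal Reissner--Nordstr\"om horizon, and numerical evidence for regularity has since been reported for massive fields too~\cite{ABOPT}. The question has gained interest from the classical instability of extremal horizons~\cite{Aretakis} and the proof that they can form in finite time~\cite{KU}. To our knowledge it has remained open whether an extremal black hole admits a stationary state that is Hadamard across its horizon.

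This paper addresses the problem for the neutral Klein--Gordon field of mass $m\ge0$ on the whole extremal Kerr--Newman family. Let $\mathsf{M}$ and $a$ be the mass and specific angular momentum of the black hole. We consider states that are stationary on the exterior together with an arbitrarily thin layer behind the future horizon, and Hadamard at that horizon. There are no such states if $a\neq0$ or $m>0$ (Theorem~\ref{thm:main}). If $a=m=0$, the modes arriving from infinity must, in every partial wave, have occupation number
\begin{equation}\label{eq:introN}
 N(\omega)=\frac{1}{2\pi\mathsf{M}\omega}-1+O(\omega),\qquad \omega\to0^+,
\end{equation}
with all the higher terms fixed as well (Theorem~\ref{thm:bath} gives the precise sense). This is neither the vacuum nor a Planck spectrum. Consequently, no extremal Kerr--Newman black hole has a Hartle--Hawking or an Unruh state (Corollary~\ref{cor:HHU}). As the Hadamard condition involves derivatives of all orders, these results do not by themselves contradict finiteness of the stress-energy tensor.

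Our method comes from Fewster's treatment of decomposable Green-hyperbolic operators~\cite{Fewster}, which builds on~\cite{Radzikowski,SV,SVW}. There, the Hadamard parametrix plays no role. One asks only that the Hilbert space valued distribution obtained by applying the field to the state vector should have its wavefront set in a cone disjoint from its opposite. This property survives the action of any bounded operator, and a distribution confined to both cones is smooth. We apply spectral projections of the Killing generator, and use the cone condition in just one direction: of the two conormals to the horizon, only one may be singular.

This has two consequences. At negative frequencies (relative to the horizon generator) outgoing waves must be absent, so the horizon has zero temperature. That is the degenerate counterpart of the results of~\cite{KW,FH}. At small positive frequencies, the field inside must agree, to infinite order in the frequency, with the analytic continuation of the field outside through the upper half of the complex radial plane. The commutation relations force the radial flux to be the same on both sides of the horizon, whereas analytic continuation changes it by an amount that can be computed from the monodromy of the radial equation. The resulting balance law, Theorem~\ref{thm:balance}, would require a negative number of incoming quanta unless $a=m=0$. Continuation around a nondegenerate horizon goes back to Unruh~\cite{Unruh} and Damour and Ruffini~\cite{DR}, and monodromy has been used in black hole scattering in, for example,~\cite{MN,CLMR}.

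Section~\ref{sec:prelim} fixes the geometry and the class of states. Section~\ref{sec:radial} collects the facts needed about the radial equation, Section~\ref{sec:states} derives the balance law, and Section~\ref{sec:nogo} proves the results just described. We conclude in Section~\ref{sec:conc}. An appendix translates the commutation relations into statements about modes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General conventions}
The signature is ${+}{-}{-}{-}$, inner products are antilinear in the first slot, and $C,c$ denote positive constants that may change from line to line. As in~\cite{Fewster}, wavefront sets are defined by testing against $\ee^{+\ii k\cdot x}$, $\Nc^\pm$ are the bundles of nonzero future/past-directed null covectors, and $E=E^--E^+$ is the advanced-minus-retarded Green operator.

A signed measure on an interval $0<\sigma<\sigma_0$ is called \emph{negligible} if its total variation on $(0,\epsilon]$ is $O(\epsilon^\infty)$ as $\epsilon\to0$. By dyadic decomposition, this property is preserved under multiplication by functions bounded by a power of $1/\sigma$.

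\paragraph{Extremal Kerr--Newman spacetimes}
Choose units with $\mathsf M=1$, so that $|a|\le1$ and the squared charge is $1-a^2$. Put
\begin{equation}
 x=r-1,\qquad b=r^2+a^2=x^2+2x+b_0,\qquad b_0=1+a^2,\qquad \varrho^2=r^2+a^2\cos^2\theta .
\end{equation}
Fix any $\delta\in(0,\frac12]$, and let $M=\RR_v\times(-\delta,\infty)_x\times S^2_{\theta,\varphi}$ carry the Kerr--Newman metric in ingoing coordinates. The null vector $-\partial_x$ is future-directed and the volume element is $\varrho^2\dd v\,\dd x\,\dd\Omega$. The scalar curvature vanishes, so curvature coupling is irrelevant, and $P=\Box+m^2$ is given by
\begin{equation}\label{eq:Pin}
 -\varrho^2P=\partial_xx^2\partial_x+2(b\partial_v+a\partial_\varphi)\partial_x+2r\partial_v
 +a^2\sin^2\theta\,\partial_v^2+2a\partial_v\partial_\varphi+\Delta_{S^2}-m^2\varrho^2 .
\end{equation}
The future horizon $x=0$ separates $\Mext=\{x>0\}$ from $\Mint=\{x<0\}$. The covector $\dd x$ is spacelike off the horizon, and is null and \emph{past}-directed on it.

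On either side, Boyer--Lindquist coordinates are $t=v-r_*$ and $\phi=\varphi+a/x$, where $r_*=x+2\log|x|-b_0/x$. In these coordinates,
\begin{equation}\label{eq:PBL}
 \varrho^2P=h\,\partial_t^2+2a\Big(\frac{b}{x^2}-1\Big)\partial_t\partial_\phi+\frac{a^2}{x^2}\partial_\phi^2
 -\partial_xx^2\partial_x-\Delta_{S^2}+m^2\varrho^2,\qquad h=\frac{b^2}{x^2}-a^2\sin^2\theta,
\end{equation}
and $\iota:(t,\phi)\mapsto(-t,-\phi)$ is a time-reversing isometry. Because $b/|x|\ge2|a|$, both $t\pm\frac12r_*$ are time functions. It follows that $\Mext$ and
\begin{equation}\label{eq:D}
 D=\{\,2|t|<r_*-r_*(-\delta)\,\}\subset\Mint
\end{equation}
are causally convex and globally hyperbolic. Both are $\iota$-invariant. Note that $r_*\to+\infty$ as $x\to0^-$.

\paragraph{Two-point functions}
As $M$ itself is not globally hyperbolic, we prescribe the commutator only where it is unambiguous. Write ${}^tW(f,f')=W(f',f)$.

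\begin{defn}\label{def:W}
A \emph{stationary Hadamard two-point function} is a $W\in\mathcal D'(M\times M)$ such that
\begin{enumerate}[W1]
 \item $W$ is a $P$-bisolution and $W(f,\overline f)\ge0$ for all $f\in C_0^\infty(M)$;
 \item $W-{}^tW=\ii E_O$ on $O\times O$, for every open, causally convex, globally hyperbolic $O\subset M$;
 \item $W$ is invariant under the flow of $\partial_v+\Omega_0\partial_\varphi$, for some $\Omega_0\in\RR$;
 \item each point of the horizon has a neighbourhood $O$ with $\WF(W|_{O\times O})\subset\Nc^+\times\Nc^-$.
\end{enumerate}
\end{defn}
No condition is imposed at $x=-\delta$ or at infinity, and the state need not be quasifree. W2 is used only for $O=\Mext$ and $O=D$. On Schwarzschild spacetime, the analogues of W1--W4 hold for the Unruh state~\cite{DMP}.

\paragraph{Separation of variables}
For $n\in\mathbb Z$, write
\begin{equation}
 \omega=\omega_c+\sigma,\qquad \omega_c=\frac{an}{b_0},\qquad
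 \Pi(x)=\omega b-an=b_0\sigma+2\omega x+\omega x^2 ,
\end{equation}
so that $\sigma$ is the frequency with respect to the horizon generator. On functions $\ee^{\ii n\varphi}Y(\theta)$ consider
\begin{equation}\label{eq:Lambda}
 \Lambda(\omega)=-\Delta_{S^2}+a^2\omega^2\sin^2\theta+a^2m^2\cos^2\theta-2an\omega .
\end{equation}
For real $\omega^2$, the operator $\Lambda+2an\omega$ is self-adjoint with simple eigenvalues, which we label in increasing order by $\ell\ge|n|$. By analytic perturbation theory (Chapter~VII of~\cite{Kato}), the $\ell$'th eigenvalue $\lambda(\omega)$ of $\Lambda$ and its eigenfunction $Y(\omega,\theta)$ are holomorphic on a neighbourhood $\mathcal U$ of $\RR\cup\ii\RR$. Here $\int Y^2\dd\Omega=1$, and $Y$ is even in $\omega$ and real for real $\omega^2$. We arrange that $\mathcal U^+=\mathcal U\cap\{\im\omega>0\}$ is connected. A pair $(\ell,n)$ is called a \emph{mode}. Constants may always depend on the mode.

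By~\eqref{eq:Pin}, $\ee^{-\ii\omega v+\ii n\varphi}R(x)Y(\omega,\theta)$ solves the field equation if
\begin{equation}\label{eq:R}
 LR:=(x^2R'-2\ii\Pi R)'+(\ii\Pi'-m^2r^2-\lambda)R=0 .
\end{equation}
For $x\ne0$ we set $R=\ee^{\ii S}\psi$, with
\begin{equation}\label{eq:S}
 S=\omega x+2\omega\log|x|-b_0\sigma/x,\qquad S'=\Pi/x^2 .
\end{equation}
The solution is then $\ee^{-\ii\omega t+\ii n\phi}\psi Y$, and~\eqref{eq:R} becomes
\begin{equation}\label{eq:psi}
 (x^2\psi')'+\big(\Pi^2/x^2-m^2r^2-\lambda\big)\psi=0 .
\end{equation}
For real $\omega$ this equation is real, and it is unchanged under $(n,\omega)\mapsto(-n,-\omega)$. The Wronskian and the \emph{flux},
\begin{equation}
 [\psi_1,\psi_2]=x^2(\psi_1\psi_2'-\psi_1'\psi_2),\qquad F(\psi)=\frac1{2\ii}[\overline\psi,\psi],
\end{equation}
are constant on each half-line. For Hilbert space valued solutions, $F(\psi)=x^2\im\langle\psi,\psi'\rangle$.

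\section{The radial equation}\label{sec:radial}

The only singular points of~\eqref{eq:psi} are $0$ and $\infty$. We use the following classical result (Section~7.2 of~\cite{Olver}). Suppose $p$ and $q$ are holomorphic at $z=\infty$ and $\xi^2+p(\infty)\xi+q(\infty)$ has distinct roots $\xi_1,\xi_2$. Then $f''+pf'+qf=0$ has a unique solution asymptotic to the formal solution $\ee^{\xi_1z}z^{\gamma}(1+f_1/z+\cdots)$ in every closed subsector of $|\arg((\xi_2-\xi_1)z)|<3\pi/2$, and the expansion may be differentiated. As the solution is constructed by uniformly convergent successive approximations, it depends holomorphically on any holomorphic parameters, with locally uniform asymptotics.

\subsection{Solutions at the horizon}

Substituting $x=-\ii\sigma y$ in~\eqref{eq:R} gives
\begin{equation}\label{eq:H}
 (y^2H')'+2(b_0-2\ii\omega y-\omega\sigma y^2)H'-(2\ii\omega r+m^2r^2+\lambda)H=0,\qquad r=1-\ii\sigma y,
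\end{equation}
whose coefficients are holomorphic in $\sigma$, including at $\sigma=0$. Taking $z=1/y$, we obtain a solution $H(\sigma,y)$, holomorphic in $\sigma$, that is asymptotic to a power series $1+O(y)$ as $y\to0$ in $|\arg y|<3\pi/2$. For real $\sigma\ne0$ and real $x\neq0$, define
\begin{equation}
 \Rin(x)=H(\sigma,\ii x/\sigma),\qquad \Rout=\ee^{2\ii S}\,\overline{\Rin},\qquad \psi_H=\ee^{-\ii S}\Rin,
\end{equation}
taking $\arg(\ii x/\sigma)=\pm\pi/2$. Then $\Rin$ extends smoothly through $x=0$, locally uniformly in $\sigma\ne0$, with $\Rin(0)=1$. On each half-line $\Rin$ and $\Rout$ form a basis of solutions, corresponding to $\psi_H$ and $\overline{\psi_H}$. Letting $x\to0^\pm$ shows that
\begin{equation}\label{eq:fluxab}
 F(\beta\psi_H+\alpha\overline{\psi_H})=b_0\sigma\,(|\alpha|^2-|\beta|^2)
\end{equation}
on both half-lines. The substitution $(n,\omega)\mapsto(-n,-\omega)$ conjugates $\Rin$ and $\psi_H$.

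If $R$ is a solution on $x>0$, let $R^\uparrow$ and $R^\downarrow$ be its analytic continuations to the closed upper and lower half-planes with the origin removed. We use the same notation for solutions of~\eqref{eq:psi}.

\begin{lemma}\label{lem:horizon}
Let $0<\sigma<\sigma_0$.
\begin{enumerate}[a)]
 \item $\Rin$ extends holomorphically to the lower half-plane, and for $|x|\le1$, $\im x\le0$ one has $|\Rin|+|x\Rin'|\le C(1+|x|/\sigma)^C$, with $C$ independent of $\sigma$.
 \item If $R=\beta\Rin+\alpha\Rout$ on $x>0$, then $R^\uparrow$ is bounded near $0$, and on $x<0$ it equals $\beta\Rin+\alpha'\Rout$ for some $\alpha'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The lower half-plane corresponds to $|\arg y|\le\pi/2$, so the bound for $|x|\le\sigma$ follows from the properties of $H$. For $\sigma\le|x|\le1$, the ratio $\Pi/x$ is bounded. Thus~\eqref{eq:R} is a first order system for $(R,xR')$ in the variable $\log x$ with uniformly bounded coefficients, and Gr\"onwall's inequality applies.

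(b) Continue $\Rin$ and $\Rout$ from $x>0$ into the first quadrant, and separately from $x<0$ into the second. In each case $\Rin\to1$ at the origin, because $|\arg y|\le\pi$. The continuation of $\Rout$ is $\ee^{2\ii S(x)}\overline{\Rin(\overline x)}$, with the appropriate branch of the logarithm. It is bounded because $\im(-1/x)\ge0$, and it tends to zero along the imaginary axis. Hence every solution is bounded near $0$ in both quadrants, and in either basis its coefficient of $\Rin$ is its limit along the positive imaginary axis.
\end{proof}

Fix $x_1=\delta/2$ and $\zeta\in C_0^\infty(-\delta,\delta)$ with $\zeta=1$ near $[-x_1,x_1]$. Write $|R|_x=|R(x)|+|R'(x)|$. The next lemma shows that, at low frequency, the Fourier transform detects any departure of an interior solution from $R^\uparrow$.

\begin{lemma}\label{lem:fourier}
\begin{enumerate}[a)]
 \item For each $j$ there is a $C_j$ such that, for all $0<\sigma<\sigma_0$, $k\ge1$ and solutions $R$ on $x>0$,
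 \[ \Big|\int_\RR\zeta\,\ee^{\ii kx}R^\uparrow\,\dd x\Big|\le C_jk^{-j}|R|_{x_1}. \]
 \item There are $0<s_1<s_2$ and $c>0$ such that, for all large $k$ and $s_1\le k\sigma\le s_2$,
 \[ \Big|\int_{x<0}\zeta\,\ee^{\ii kx}\Rout\,\dd x\Big|\ge c/k . \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:horizon}(b), the segment $[-x_1,x_1]$ may be replaced by a semicircle in the upper half-plane. Along the new contour~\eqref{eq:R} is regular, uniformly in $\sigma$, so every derivative of $R^\uparrow$ is bounded by a multiple of $|R|_{x_1}$. Now integrate by parts $j$ times.

(b) Replace $[-x_1,0]$ by the quarter circle from $-x_1$ to $\ii x_1$, followed by the segment from $\ii x_1$ to $0$. Suppose $k\sigma$ lies in a compact subset of $(0,\infty)$. On the part of the contour preceding $\ii x_1$, all derivatives of $\Rout$ are $O(\sigma^{-C})$ with a single exponent $C$, by Lemma~\ref{lem:horizon}(a) and~\eqref{eq:R}. Integration by parts shows that this part contributes $O(k^{-\infty})$. On the final segment,
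\[
 \Rout(\ii\sigma y)=\sigma^{4\ii\omega}\,\ee^{2\pi\omega}\,y^{4\ii\omega}\,\ee^{-2\omega\sigma y-2b_0/y}\,\overline{H(\sigma,y)},\qquad 0<y<x_1/\sigma,
\]
which is bounded by $C(1+y)^C$. By dominated convergence, the whole integral has modulus $\sigma(|\mathcal L(k\sigma)|+o(1))$ as $k\to\infty$, uniformly, where
\[
 \mathcal L(s)=\ee^{2\pi\omega_c}\int_0^\infty\ee^{-sy}\,y^{4\ii\omega_c}\,\ee^{-2b_0/y}\,\overline{H(0,y)}\,\dd y .
\]
This is the Laplace transform of a nonzero, polynomially bounded function. It is therefore bounded away from zero on some interval $[s_1,s_2]$.
\end{proof}

\subsection{Solutions at infinity}

For $\omega\in\mathcal U^+$, the solution $\psi_H=\ee^{-\ii S}H(\sigma,\ii x/\sigma)$ decays as $x\to0^+$. Let $\psi_\infty$ be the solution that decays at infinity, normalised by
\begin{equation}
 \psi_\infty\sim\ee^{-\kappa x}x^{-1+(2\omega^2-m^2)/\kappa},\qquad \kappa=\sqrt{m^2-\omega^2},\quad\re\kappa>0 .
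\end{equation}
Both are holomorphic in $\omega\in\mathcal U^+$. Set
\begin{equation}\label{eq:G}
 A=[\psi_\infty,\psi_H],\qquad G(x,x')=A^{-1}\psi_H(\min(x,x'))\,\psi_\infty(\max(x,x')) .
\end{equation}
We call a mode \emph{admissible} if either $m=0$ and $\omega_c\ge0$, or $m>0$ and $n=0$. In the second case we take $\sigma_0<m$. For admissible modes, $\psi_H$ and $\psi_\infty$ extend continuously to $0<\sigma<\sigma_0$. If $m=0$ then $\psi_\infty\sim x^{-1}\ee^{\ii S}$ and $F(\psi_\infty)=\omega>0$. If $m>0$ then $\psi_\infty$ is real and $F(\psi_\infty)=0$.

\begin{lemma}\label{lem:G}
For an admissible mode and $0<\sigma<\sigma_0$, one has $0<|A|\le C\sigma^{-C}$ and
\begin{equation}\label{eq:ImG}
 \im G=|A|^{-2}\big(b_0\sigma\,\psi_\infty\otimes\overline{\psi_\infty}+F(\psi_\infty)\,\psi_H\otimes\overline{\psi_H}\big).
\end{equation}
\end{lemma}
\begin{proof}
Since $F(\psi_H)<0\le F(\psi_\infty)$, the two solutions are independent. To bound $A$, evaluate it at $x=1$. Lemma~\ref{lem:horizon}(a) controls $\psi_H$, and $\psi_\infty$ is continuous at $\sigma=0$ unless $m=\omega_c=0$. In that case, put $y=\omega x$, so that~\eqref{eq:psi} reads
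\[ (y^2\psi')'+\big((y+2\omega+b_0\omega^2/y)^2-\lambda\big)\psi=0 . \]
This is holomorphic at $\omega=0$, so $\psi_\infty$ and $x\psi_\infty'$ are $O(\omega)$ at $x=1/\omega$. As $\Pi/x$ is bounded on $1\le x\le1/\omega$, Gr\"onwall's inequality gives the bound at $x=1$.

By Green's identity, $2\ii\im G(x,x')$ is the value of $[\overline{G(\cdot,x')},G(\cdot,x)]$ near infinity minus its value near $0$. Together with~\eqref{eq:fluxab}, this gives~\eqref{eq:ImG}.
\end{proof}

\subsection{Monodromy and the flux defect}

Let $T$ be the monodromy of~\eqref{eq:psi}, $(T\psi)(x)=\psi(\ee^{2\pi\ii}x)$. It preserves the Wronskian, so $\det T=1$ and
\begin{equation}
 T+T^{-1}=2\tau,\qquad \tau:=\tfrac12\operatorname{tr}T .
\end{equation}
As $T$ can be computed along the unit circle, $\tau$ is holomorphic in $\sigma$, including at $\sigma=0$. For real $\omega$ and $x<0$ we have $\overline{\psi^\uparrow}=(\overline\psi)^\downarrow$ and $\psi^\uparrow=(T\psi)^\downarrow$. Thus the fluxes of the two continuations, evaluated on $x<0$, are
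\begin{equation}\label{eq:updown}
 F(\psi^\uparrow)=\frac1{2\ii}[\overline\psi,T\psi],\qquad F(\psi^\downarrow)=\frac1{2\ii}[\overline\psi,T^{-1}\psi],
 \qquad\text{so}\quad F(\psi^\uparrow)+F(\psi^\downarrow)=2\tau F(\psi).
\end{equation}
The quantity that matters is the change of flux when $R=\ee^{\ii S}\psi$ is continued. Because of the logarithm in~\eqref{eq:S}, on $x<0$ one has
\begin{equation}\label{eq:Rupdown}
 \ee^{-\ii S}R^\uparrow=\ee^{-2\pi\omega}\psi^\uparrow,\qquad \ee^{-\ii S}R^\downarrow=\ee^{2\pi\omega}\psi^\downarrow .
\end{equation}

\begin{defn}
The \emph{flux defect} is the hermitian quadratic form $J(\psi)=\ee^{-4\pi\omega}F(\psi^\uparrow)-F(\psi)$ on solutions of~\eqref{eq:psi} on $x>0$.
\end{defn}

\begin{lemma}\label{lem:J}
For an admissible mode and $0<\sigma<\sigma_0$:
\begin{enumerate}[a)]
 \item $J(\psi_H)=2b_0\sigma\,\ee^{-4\pi\omega}(\cosh4\pi\omega-\tau)$, and this is nonnegative;
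 \item if $m=0$, then $J(\psi_\infty)=-2\omega\,\ee^{-4\pi\omega}\sinh4\pi\omega$;
 \item if $m>0$ and $\ell=n=0$, then $J(\psi_\infty)$ has a strictly positive limit as $\sigma\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:horizon}(a), $\Rin^\downarrow=\Rin$ on $x<0$. Then~\eqref{eq:fluxab} and~\eqref{eq:Rupdown} give $F(\psi_H^\downarrow)=-b_0\sigma\ee^{-4\pi\omega}$, and~\eqref{eq:updown} gives $F(\psi_H^\uparrow)=-b_0\sigma(2\tau-\ee^{-4\pi\omega})$. This proves the formula. By Lemma~\ref{lem:horizon}(b), $\Rin^\uparrow=\Rin+\alpha'\Rout$ on $x<0$, so also $J(\psi_H)=b_0\sigma|\alpha'|^2\ge0$.

(b) As $\omega>0$, the relation $\psi_\infty\sim x^{-1+2\ii\omega}\ee^{\ii\omega x}$ holds throughout the closed upper half-plane. Letting $x\to-\infty$ gives $F(\psi_\infty^\uparrow)=\omega\ee^{-4\pi\omega}$, so $J(\psi_\infty)=\omega(\ee^{-8\pi\omega}-1)$.

(c) By continuity it suffices to compute at $\omega=0$. There, $x\psi$ solves Whittaker's equation in the variable $2mx$, with parameters $-m$ and $\mu=(\frac14+m^2+\lambda(0))^{1/2}$. Up to a nonzero real factor, $\psi_\infty=x^{-1}\mathrm W_{-m,\mu}(2mx)$. For $2\mu\notin\mathbb Z$, formula 13.14.33 of~\cite{DLMF} expresses this as $d_+\psi_++d_-\psi_-$, where
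\[
 \psi_\pm=x^{-1}\mathrm M_{-m,\pm\mu}(2mx),\qquad d_\pm=\frac{\Gamma(\mp2\mu)}{\Gamma(\frac12+m\mp\mu)} .
\]
Here $\mathrm M_{-m,\pm\mu}(z)$ is $z^{1/2\pm\mu}$ times an entire function equal to $1$ at the origin. Hence $T\psi_\pm=-\ee^{\pm2\pi\ii\mu}\psi_\pm$ and $[\psi_-,\psi_+]=4m\mu$. By the reflection formula for $\Gamma$,
\begin{equation}\label{eq:Jmassive}
 J(\psi_\infty)=\frac1{2\ii}[\psi_\infty,T\psi_\infty]=-4m\mu\sin(2\pi\mu)\,d_+d_-
 =\frac{2\pi m}{\Gamma(\frac12+m-\mu)\,\Gamma(\frac12+m+\mu)} .
\end{equation}
The final expression holds for all $\mu>0$, by continuity in $\mu$. It is positive if $\mu<\frac12+m$, that is, if $\lambda(0)<m$. To check this inequality, use the trial function $f=\ee^{-mz^2/2}$, where $z=\cos\theta$. Since $a^2\le1$,
\[
 \int_{-1}^1\big((1-z^2)f'^2+a^2m^2z^2f^2\big)\dd z\le2m^2\int_{-1}^1z^2f^2\,\dd z
 =m\int_{-1}^1f^2\,\dd z-2m\ee^{-m},
\]
so $\lambda(0)<m$ by the variational principle.
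\end{proof}

\section{Stationary Hadamard states}\label{sec:states}

Throughout this section, $W$ is a stationary Hadamard two-point function.

\subsection{Hilbert space formulation}

By W1 there are a separable Hilbert space $\Hf$ and an $\Hf$-valued distribution $u$ on $M$, with dense range, such that
\begin{equation}
 \langle u(f'),u(f)\rangle=W(f,\overline{f'}),\qquad Pu=0 .
\end{equation}
This is the conjugate of the distribution obtained by applying the field to the state vector. As in Section~5.3 of~\cite{Fewster} and in~\cite{SVW}, the identity $\|u(f)\|^2=W(f,\overline f)$ transfers the wavefront set condition from $W$ to $u$. No point $(p,\dd x;p,-\dd x)$ lies in $\WF(W)$: on the horizon this holds by W4, because $\dd x\in\Nc^-$, and elsewhere $\dd x$ is noncharacteristic. Using a partition of unity,
\begin{equation}\label{eq:cone}
 \|u(f\ee^{\ii kx})\|=O(k^{-\infty})\quad\text{as }k\to+\infty,\qquad f\in C_0^\infty(M).
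\end{equation}
This is our only use of W4. By the Banach--Steinhaus theorem, each $\sup_{k\ge1}k^j\|u(f\ee^{\ii kx})\|$ is a continuous seminorm in $f$. Consequently~\eqref{eq:cone}, like W1 and W2, survives averaging $W$ over the flow of $\partial_\varphi$. We may therefore assume that $W$ is invariant under both $\partial_v$ and $\partial_\varphi$.

Translations in $v$ are then implemented by a strongly continuous unitary group, $u(v+s,\cdot)=\ee^{-\ii sK}u(v,\cdot)$. By the spectral theorem, we regard $\Hf$ as a subspace of $L^2(\RR,\varsigma;\ell^2)$ for some measure $\varsigma$, with $K$ acting as multiplication by $\omega$.

Fix a mode and let $Q$ be the spectral projection onto $|\sigma|<\sigma_0$. Then $Qu=\ee^{-\ii vK}u_0$ for a distribution $u_0$ in $(x,\theta,\varphi)$, and we define an $\Hf$-valued distribution in $x$ by
\begin{equation}
 U=\int_{S^2}\ee^{-\ii n\varphi}\,Y(K,\theta)\,u_0\,\dd\Omega .
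\end{equation}
To make this explicit, expand $\ee^{-\ii n\varphi}Y(\omega,\theta)=\sum_jc_j(\omega)Y_j$ in ordinary spherical harmonics. The $c_j$ decrease rapidly, uniformly on compact sets of $\omega$. Choose $\chi\in C_0^\infty(\RR)$ such that $\hat\chi(\omega)=\int\chi\,\ee^{-\ii\omega v}\dd v$ does not vanish for $|\sigma|\le\sigma_0$. Then
\[ U(f)=\sum_j (c_j/\hat\chi)(K)\,Q\,u(\varrho^{-2}\chi\otimes f\otimes Y_j). \]
Thus $U$ solves~\eqref{eq:R} with $\omega$ replaced by $K$, and it inherits the cone condition
\begin{equation}\label{eq:coneU}
 \|U(f\ee^{\ii kx})\|=O(k^{-\infty})\quad\text{as }k\to+\infty,\qquad f\in C_0^\infty(-\delta,\infty).
\end{equation}
For $x\neq0$ the equation is regular, with bounded operator coefficients, so $U$ is a smooth $\Hf$-valued function there. In particular, $|U|_{\pm x_1}\in L^2(\varsigma)$ as functions of $\omega$.

\begin{lemma}\label{lem:structure}
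There are $\ell^2$-valued functions $\alpha^\pm,\beta$ of $\omega$, locally square integrable on $0<|\sigma|<\sigma_0$, such that over each compact subset of that range
\begin{equation}\label{eq:structure}
 U=\Rin\,\beta+\Rout\,(\one_{x>0}\,\alpha^++\one_{x<0}\,\alpha^-)
\end{equation}
as a distribution on $(-\delta,\infty)$.
\end{lemma}
\begin{proof}
On $\pm x>0$ we have $U=\Rin\beta^\pm+\Rout\alpha^\pm$. This expression is bounded near $0$, and $U$ differs from it by a finite sum $V=\sum_{j\le d}e_j\delta_0^{(j)}$. As $x\to0^\pm$, the quantity $x^2R'-2\ii\Pi R$ tends to $0$ for $R=\Rout$ and to $-2\ii b_0\sigma$ for $R=\Rin$. So $LU=0$ gives $LV=2\ii b_0\sigma(\beta^+-\beta^-)\delta_0$. The coefficient of $\delta_0^{(d+1)}$ in $LV$ is $-2\ii b_0\sigma e_d$. Hence $V=0$, and then $\beta^+=\beta^-$.
\end{proof}

\subsection{Negative frequencies}

The next result says that the horizon has zero temperature. It holds for every mode.

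\begin{thm}\label{thm:cold}
For $\sigma<0$, one has $\alpha^+=\alpha^-=0$ almost everywhere with respect to $\varsigma$.
\end{thm}
\begin{proof}
Project onto a compact subset of $-\sigma_0<\sigma<0$, which preserves~\eqref{eq:coneU}. Let $V$ be the term containing $\Rout$ in~\eqref{eq:structure}. Choose $f\in C_0^\infty(-\delta,\delta)$, equal to $1$ near $0$, with support so small that $\Pi\le-c$ there. As $\Rin\beta$ is smooth, $V(f\ee^{\ii kx})$ decreases rapidly as $k\to+\infty$.

For $k\to-\infty$, the integrals defining $V(f\ee^{\ii kx})$ have smooth amplitudes on each closed half-line and the phase $kx+2S$. The reciprocal of its derivative is $\Theta=x^2/(kx^2+2\Pi)$, and rescaling $x$ by $|k|^{1/2}$ shows that $|\partial_x^j\Theta|\le C_j|k|^{-1+j/2}$. Integrating by parts $j$ times gives the bound $O(|k|^{-j/2})$. There are no boundary terms, because $\Theta(0)=0$.

Both half-lines in $k$ are therefore regular, and $V$ is smooth near $0$. But $x^2\|V'(x)\|\to2b_0\|\sigma\alpha^\pm\|$ as $x\to0^\pm$, so $\alpha^\pm=0$.
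\end{proof}

\subsection{The commutation relations}

Put $\Psi=\ee^{-\ii S}U$. For $x,x'$ on the same side of the horizon, define measures in $\omega$ by
\begin{equation}
 w(x,x')=\langle\Psi(x'),\Psi(x)\rangle_{\ell^2}\,\varsigma,\qquad
 \mf^\pm=\big(\|\alpha^\pm\|_{\ell^2}^2-\|\beta\|_{\ell^2}^2\big)\,\varsigma .
\end{equation}
Thus $w$ is the component of $W$ in the given mode, in Boyer--Lindquist coordinates. A check, as in $\check w$, denotes the corresponding measure for the mode $(\ell,-n)$, reflected by $\omega\mapsto-\omega$. The following is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:CCR}
For an admissible mode, the following hold on $0<\sigma<\sigma_0$:
\begin{enumerate}[a)]
 \item $w(x,x')-\check w(x',x)=\pi^{-1}\im G(x,x')\,\dd\omega$ for $x,x'>0$;
 \item $\mf^+=\check\mf^+$ and $\mf^-=\check\mf^-$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:cold}, applied to the mode $(\ell,-n)$, provides a positive measure $\nu$ on $0<\sigma<\sigma_0$ such that
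\begin{equation}\label{eq:nu}
 \check w(x',x)=\psi_H(x)\overline{\psi_H(x')}\,\nu,\qquad\check\mf^+=\check\mf^-=-\nu .
\end{equation}
Part~(a) of the lemma and~\eqref{eq:ImG} now determine $w$ in the exterior:
\begin{equation}\label{eq:w}
 w=\frac{b_0\sigma\,\dd\omega}{\pi|A|^2}\,\psi_\infty\otimes\overline{\psi_\infty}
 +\Big(\frac{F(\psi_\infty)\,\dd\omega}{\pi|A|^2}+\nu\Big)\,\psi_H\otimes\overline{\psi_H}.
\end{equation}
The first term describes waves emerging from the past horizon in their ground state. The measure $\nu$ describes any excitations of the waves falling through the future horizon. Part~(b) gives $\mf^+=\mf^-$, so by~\eqref{eq:fluxab},
\begin{equation}\label{eq:fluxequal}
 F(\Psi|_{x>0})=F(\Psi|_{x<0})\qquad\text{for $\varsigma$-almost all $\sigma\in(0,\sigma_0)$.}
\end{equation}

\subsection{Positive frequencies and the balance law}

\begin{thm}\label{thm:balance}
For every admissible mode, the following measure on $0<\sigma<\sigma_0$ is negligible:
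\begin{equation}\label{eq:balance}
 J(\psi_\infty)\,\frac{b_0\sigma\,\dd\omega}{\pi|A|^2}+J(\psi_H)\Big(\frac{F(\psi_\infty)\,\dd\omega}{\pi|A|^2}+\nu\Big).
\end{equation}
\end{thm}
\begin{proof}
For almost every $\sigma>0$, let $U^\uparrow$ be the continuation of the $\ell^2$-valued solution $U|_{x>0}$. By Lemmas~\ref{lem:horizon}(b) and~\ref{lem:structure}, there is an $\ell^2$-valued function $\eta$ of $\omega$ such that
\begin{equation}\label{eq:eta}
 U=U^\uparrow+\one_{x<0}\,\Rout\,\eta
\end{equation}
for real $x$. Integrate against $\zeta\ee^{\ii kx}$. By~\eqref{eq:coneU}, the left-hand side gives $O(k^{-\infty})$ in $L^2(\varsigma;\ell^2)$. So does $U^\uparrow$, by Lemma~\ref{lem:fourier}(a) and because $|U|_{x_1}\in L^2(\varsigma)$. Lemma~\ref{lem:fourier}(b) therefore yields
\[
 \int_{s_1\le k\sigma\le s_2}\|\eta\|^2\,\dd\varsigma=O(k^{-\infty}).
\]
Summing over a geometric progression of $k$ with ratio $s_2/s_1$, we see that $\|\eta\|^2\varsigma$ is negligible.

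By~\eqref{eq:Rupdown} and~\eqref{eq:fluxequal}, $J(\Psi|_{x>0})$ is the difference between the fluxes of $\ee^{-\ii S}U^\uparrow$ and $\ee^{-\ii S}U$ on $x<0$. Evaluate both at $-x_1$. We have $|U^\uparrow|_{-x_1}\le C|U|_{x_1}$, and $|\Rout|_{-x_1}\le C\sigma^{-C}$ by Lemma~\ref{lem:horizon}(a). So~\eqref{eq:eta} gives
\[
 |J(\Psi|_{x>0})|\le C\sigma^{-C}\,\|\eta\|\,\big(|U|_{x_1}+|U|_{-x_1}\big).
\]
By the Cauchy--Schwarz inequality, $J(\Psi|_{x>0})\varsigma$ is negligible. Finally, $J$ is a hermitian form on a two-dimensional space, so this measure is obtained from $w$ by the linear map sending $\psi\otimes\overline\psi$ to $J(\psi)$. By~\eqref{eq:w}, it equals~\eqref{eq:balance}.
\end{proof}

For comparison, consider the near-horizon geometry $\mathrm{AdS}_2\times S^2$. There $\Pi=\omega$, the phase $S$ has no logarithm, and the usual boundary condition selects the real solution $x^{-1/2}\mathrm J_\mu(\omega/x)$, where $\mathrm J_\mu$ is a Bessel function. This is an eigenvector of $T$, so its flux defect vanishes, in agreement with the regularity of the anti-de~Sitter vacuum at a Poincar\'e horizon. The obstruction below arises from the way the throat is joined to the asymptotically flat region.

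\section{Nonexistence theorems}\label{sec:nogo}

\begin{thm}\label{thm:main}
If $m>0$ or $a\ne0$, there is no stationary Hadamard two-point function on $M$, however small $\delta$ is.
\end{thm}
\begin{proof}
Suppose one exists, and first let $m>0$. Take the mode $\ell=n=0$. The second term in~\eqref{eq:balance} is nonnegative by Lemma~\ref{lem:J}(a). By Lemmas~\ref{lem:G} and~\ref{lem:J}(c), the first is at least $c\sigma^C\dd\omega$ for small $\sigma$. Their sum is not negligible, contradicting Theorem~\ref{thm:balance}.

Now let $m=0$. For any admissible mode, define a positive measure $N$ by
\begin{equation}\label{eq:N}
 \nu=\frac{\omega}{\pi|A|^2}\,N .
\end{equation}
By Lemma~\ref{lem:J}(a,b), the measure~\eqref{eq:balance} is $2b_0\sigma\omega\,\ee^{-4\pi\omega}/(\pi|A|^2)$ times
\begin{equation}\label{eq:massless}
 (\cosh4\pi\omega-\tau)\,N+(\ee^{-4\pi\omega}-\tau)\,\dd\omega .
\end{equation}
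The prefactor is at least $c\sigma^C$, so~\eqref{eq:massless} is negligible. This is impossible if $\tau<0$ at $\sigma=0$, and it remains to find such a mode when $a\neq0$.

At $\sigma=0$ one has $\Pi^2/x^2=\omega_c^2(2+x)^2$. The origin is then a regular singular point of~\eqref{eq:psi}, with exponents $-\frac12\pm\mu$, where
\[
 \mu^2=\tfrac14+\lambda(\omega_c)-4\omega_c^2,\qquad\text{and so}\qquad\tau=-\cos2\pi\mu .
\]
Since $an=b_0\omega_c$, the min-max principle applied to~\eqref{eq:Lambda} gives
\[ 0\le\lambda(\omega_c)-\ell(\ell+1)+2b_0\omega_c^2\le a^2\omega_c^2 . \]
Using $b_0=1+a^2$ and $a^2\le1$, we deduce that
\[
 6\omega_c^2\le(\ell+\tfrac12)^2-\mu^2\le8\omega_c^2 .
\]
Let $|n|\to\infty$ with $an>0$, and let $\ell$ be the integer part of $7\omega_c^2$, which eventually exceeds $|n|$. The positive root $\mu$ then obeys $\frac37-o(1)\le\ell+\frac12-\mu\le\frac47+o(1)$. Thus $|\mu-\ell|<\frac14$ for large $|n|$, and $\tau<0$.
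\end{proof}

In the massless case, $\psi_H$ is the scattering solution that arrives from past null infinity, with nothing emerging from the past horizon. By~\eqref{eq:nu}, \eqref{eq:w} and~\eqref{eq:N}, it occurs in $W$ with weights in the ratio $(\dd\omega+N):N$ at positive and negative frequencies. So $N$ is the \emph{incoming occupation number}, regarded as a measure in $\omega$.

\begin{thm}\label{thm:bath}
Let $a=m=0$, and let $W$ be a stationary Hadamard two-point function. In every mode $(\ell,n)$, the measure $N-N_\ell(\omega)\,\dd\omega$ is negligible, where
\begin{equation}
 N_\ell(\omega)=\frac{\sinh4\pi\omega}{\cosh4\pi\omega-\tau(\omega)}-1=\frac1{2\pi\omega}-1+O(\omega).
\end{equation}
\end{thm}
\begin{proof}
Every mode is admissible, with $\sigma=\omega$. Equation~\eqref{eq:psi} depends holomorphically on $\omega^2$, and at $\omega=0$ it has the single-valued solutions $x^\ell$ and $x^{-\ell-1}$. Thus $T=1+O(\omega^2)$, and $\det T=1$ then implies $\tau=1+O(\omega^4)$. Hence $\cosh4\pi\omega-\tau=8\pi^2\omega^2+O(\omega^4)$. Dividing the negligible measure~\eqref{eq:massless} by this function gives the result.
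\end{proof}

Restoring the mass of the black hole gives~\eqref{eq:introN}. To state the consequences, we isolate the minimal properties of the two familiar states. A stationary Hadamard two-point function $W$ is of \emph{Unruh type} if it has no incoming quanta, which for $m=0$ means that $N=0$. It is of \emph{Hartle--Hawking type} if its restriction to $\Mext$ also has a stationary Hadamard extension through the past horizon. Equivalently, the time reverse $W^\iota(p,p')=W(\iota p',\iota p)$ on $\Mext$ also extends to a stationary Hadamard two-point function on $M$.

\begin{cor}\label{cor:HHU}
For every extremal Kerr--Newman black hole and every $m\ge0$, there is no two-point function of Unruh or Hartle--Hawking type. Moreover, neither the ground (Boulware) state nor a quasifree thermal state on the extremal Reissner--Nordstr\"om exterior has a stationary Hadamard extension through the future horizon.
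\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} we may assume $a=m=0$. Theorem~\ref{thm:bath} excludes $N=0$, and so excludes the Unruh type and the ground state. It also excludes the density $(\ee^{\omega/T_0}-1)^{-1}=T_0/\omega-\frac12+O(\omega)$ at any temperature $T_0$, because the constant term is wrong.

If $W$ is of Hartle--Hawking type, then~\eqref{eq:nu} holds for both $W$ and $W^\iota$. Passing to $W^\iota$ interchanges $x$ and $x'$ in $\check w$. So $\check w$ is a multiple of both $\psi_H\otimes\overline{\psi_H}$ and $\overline{\psi_H}\otimes\psi_H$. These are linearly independent, so $\nu=0$, which has just been excluded.
\end{proof}

Theorem~\ref{thm:main} also implies an instability that cannot be avoided by any choice of state.

\begin{cor}
Let $m>0$ or $a\ne0$. Suppose that $W$ obeys W1, W2 and W4, and let $W_s$ be its translate under $v\mapsto v+s$. Then $\{W_s-W:s\ge0\}$ is not a bounded subset of $C^\infty(M\times M)$.
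\end{cor}
\begin{proof}
Otherwise, by the Arzel\`a--Ascoli theorem, the averages $s^{-1}\int_0^s(W_{s'}-W)\,\dd s'$ converge to a smooth function $B$ along some sequence $s\to\infty$. Then $W+B$ obeys W4. As a limit of averages of the bounded family $W_s$, it also obeys W1--W3. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that the Hartle--Hawking and Unruh states have no stationary Hadamard counterparts on extremal Kerr--Newman black holes. The Hadamard condition does enforce zero temperature, as expected. However, it also imposes a condition at the critical frequency $\omega_c$, which ties the horizon to the asymptotic region and which these black holes fail to meet. Only one direction of the cone condition was needed to detect this.

Several questions remain. First, we have not decided whether the bath of Theorem~\ref{thm:bath} is actually realised by a stationary Hadamard state when $a=m=0$. Second, we have assumed stationarity on both sides of the horizon, in the spirit of~\cite{KW}, and have not treated nonstationary extensions of a stationary exterior state. Third, we have not tracked the powers of $\sigma$ in the estimates. Doing so should identify the order of derivative at which regularity fails, and so permit a direct comparison with~\cite{AHL,ABOPT}. Finally, charged fields and fields with spin have radial equations of the same type, and one expects a similar balance law for them. For fermions, the upper bound on occupation numbers would then be a further constraint.

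\appendix
\section{Proof of Lemma~\ref{lem:CCR}}\label{sec:appendix}

By the Cauchy--Schwarz inequality, $|W(f,f')|\le\|u(f)\|\,\|u(\overline{f'})\|$, and the right-hand side is unchanged if $f$ and $f'$ are translated independently in $v$. By the kernel theorem:
\begin{quote}
($*$) The independent $v$-translates of $W$ obey a single $C^j$ estimate on each compact subset of $M\times M$.
\end{quote}
On either side of the horizon, an invariant bidistribution $Z$ that is tempered in $t-t'$ can be written as $\sum_n\int\ee^{-\ii\omega(t-t')+\ii n(\phi-\phi')}\hat Z_n(\omega)\,\dd\omega$. Its \emph{mode component} is obtained by integrating $\hat Z_n$ against $Y(\omega,\theta)Y(\omega,\theta')\,\dd\Omega\,\dd\Omega'$. The mode components of $W$ and ${}^tW$ are $w(x,x')$ and $\check w(x',x)$.

\begin{proof}[Proof of (a)]
By W2 and ($*$), the operator $E$ on $\Mext$ is bounded in time as a distribution. The same is true of $E^+$, which agrees with $-E$ or $0$ at large time separations. So the Fourier--Laplace transform $\int\ee^{\ii\omega t}E^+\dd t$, at azimuthal number $n$, is holomorphic for $\im\omega>0$ and has a distributional boundary value on $\RR$. For $\omega\in\mathcal U^+$, let $\tilde G(\omega;x,x')$ be its integral against $Y(\omega,\theta)Y(\omega,\theta')$. By~\eqref{eq:PBL}, this is a fundamental solution of $-\partial_xx^2\partial_x-\Pi^2/x^2+m^2r^2+\lambda$.

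For a spatially compact solution $f$ with azimuthal number $n$, the energy
\[
 \int\big(h|\partial_tf|^2+h|f|^2+x^2|\partial_xf|^2+|\nabla_{S^2}f|^2+m^2\varrho^2|f|^2\big)\,\dd x\,\dd\Omega
\]
grows at most exponentially. Indeed, the $\partial_t\partial_\phi$ term of~\eqref{eq:PBL} does not contribute to its derivative, and $a^2n^2/x^2\le Ch$. Hence, for large positive imaginary $\omega$, $\tilde G$ maps test functions into $L^2(b^2x^{-2}\dd x)$. This selects the decaying solutions at both ends, so
\[ A\,\tilde G(x,x')=\psi_H(\min(x,x'))\,\psi_\infty(\max(x,x')) . \]
Both sides are holomorphic, so the identity holds throughout the connected set $\mathcal U^+$.

As $A\ne0$ for $0<\sigma<\sigma_0$, the boundary value of $\tilde G$ on this interval is $G$, and $E^+$ has mode component $G/2\pi$ there. Because $E^+$ is real and $E^-={}^tE^+$, the mode component of $E^-$ is $\overline G/2\pi$. Thus $\ii E$ has mode component $\pi^{-1}\im G$, and (a) follows from W2.
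\end{proof}

\begin{proof}[Proof of (b)]
On each side of the horizon, let $Z$ be the sum of $W-{}^tW$ and its pullback by $\iota\times\iota$. Using $\Psi=\psi_H\beta+\overline{\psi_H}\alpha^\pm$, the mode component of $Z$ is
\begin{equation}\label{eq:Z}
 w(x,x')-w(x',x)+\check w(x,x')-\check w(x',x)
 =2\ii\im\big(\overline{\psi_H(x)}\psi_H(x')\big)\,(\mf^\pm-\check\mf^\pm).
\end{equation}
A time-reversing isometry changes the sign of $E$. So W2 implies that $Z$ vanishes on $\Mext\times\Mext$, which gives $\mf^+=\check\mf^+$, and also that $Z$ vanishes on $D\times D$.

In the interior, choose $\chi\in C_0^\infty(0,\sigma_0)$ and $f\in C_0^\infty(\RR^2)$. For large $X$, integrate~\eqref{eq:Z} against
\[ \chi(\sigma)\,f(r_*-X,r_*'-X)\,\dd r_*\,\dd r_*' , \]
and call the result $I(X)$. As $x\to0$ we have $\Rin\to1$ and $\dd S/\dd r_*=\Pi/b\to\sigma$. Therefore
\begin{equation}\label{eq:limit}
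 \lim_{X\to\infty}I(X)=2\ii\int\chi(\sigma)\Big(\iint f(s,s')\sin\big(\sigma(s-s')\big)\,\dd s\,\dd s'\Big)\dd(\mf^--\check\mf^-).
\end{equation}
On the other hand, $I(X)$ is the pairing of $Z$, with respect to $\dd t\,\dd r_*\,\dd\Omega$ in each argument, with
\[
 \chi_0(t')\,f(r_*-X,r_*'-X)\,\frac{\ee^{-\ii n(\phi-\phi')}}{2\pi}
 \int\ee^{\ii\omega(t-t')}\chi(\sigma)\,Y(\omega,\theta)Y(\omega,\theta')\,\dd\omega ,
\]
where $\chi_0\in C_0^\infty(\RR)$ has unit integral. This function is Schwartz in $t$. Divide it, by a partition of unity, into pieces supported in $|t-l|\le1$, $l\in\mathbb Z$. By~\eqref{eq:D}, only pieces with $|l|\ge X/2-C$ contribute.

Each piece, and its image under $\iota\times\iota$, can be moved into a fixed compact subset of $M\times M$ by independent translations in $v$. Since $|x|$ and $|x'|$ are of order $1/X$ on its support, its $C^j$ norm in ingoing coordinates is $X^CO(|l|^{-\infty})$. By ($*$), it follows that $I(X)=O(X^{-\infty})$. So~\eqref{eq:limit} vanishes for all $\chi$ and $f$, and hence $\mf^-=\check\mf^-$.
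\end{proof}

\end{document}
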